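\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Remarks}[Theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wind}{Wind}

\title{A Finite-Matrix Proof of the Index Formula\\
for Anisotropic Split-Step Quantum Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

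\begin{abstract}
We give an elementary proof of Bourne's double-sided winding number formula on
Hilbert $C^*$-modules. For an invertible polynomial symbol, the cokernel of the
half-line operator is the range of an explicit finite matrix over the coefficient
algebra, and the trace of this matrix gives the winding number. Shifting and
approximating then yields the general case. No Kasparov product, semifinite index
theory or trace-class estimate is used. We also give a direct proof of Bourne's
theorem that a Hamiltonian and its chiral unitary time step have the same index.

\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 46L80; 47B35; 47L90
\end{abstract}

\section{Introduction}

A split-step quantum walk is a discrete time evolution on a lattice whose unitary
time step is a product of two self-adjoint unitaries. Cedzich et al.~\cite{Cedzich}
and Suzuki~\cite{Suzuki} attached indices to such walks that detect eigenvalues at
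$\pm1$. When the coefficients of the walk converge at both ends of $\Z$,
Matsuzawa~\cite{Matsuzawa} expressed the index as a difference of two winding
numbers. His proof cuts the line at the origin and applies the classical Toeplitz
index theorem to each half.

Bourne~\cite[Theorem~5.5]{Bourne} extended this formula to the Hilbert $C^*$-module
$\ell^2(\Z,B)$, where $B$ is a unital $C^*$-algebra with an automorphism $\alpha$ and
an invariant tracial state $\tau$. An operator $F$ with unitary, differentiable
limits $F_L,F_R\in B\rtimes_\alpha\Z$ has an index $[F]\in K_0(B)$, and
\begin{equation}\label{eq:intro}
 \tau_*([F])=\Wind(F_R)-\Wind(F_L).
\end{equation}
The purpose of this paper is to give a simpler proof of \eqref{eq:intro}.

The difficulty lies in the Toeplitz index theorem with coefficients in $B$. The usual
scalar proof deforms the symbol to a power of the shift, which is impossible for
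general $B$. Bourne instead writes the boundary map of the Toeplitz extension as a
Kasparov product~\cite{BKR} and evaluates it by a result of Bourne and
Schulz-Baldes~\cite{BSB}, which rests on the semifinite local index formula. Another
route is duality in cyclic cohomology~\cite{KRS,PSB}. The shortest route we know of is
the one taken for Toeplitz operators with noncommuting symbols by Lesch~\cite{Lesch}
and Phillips and Raeburn~\cite{PR}; see also~\cite{SBS}. There one passes to a
semifinite von Neumann algebra, shows that the two defects of a parametrix are trace
class, and computes the Breuer index by a Calder\'on--Fedosov trace formula. To
obtain \eqref{eq:intro}, one must also identify the Breuer index with $\tau_*([F])$.

All of these steps can be avoided by working with symbols that are invertible
polynomials in the shift. The inverse need not be a polynomial. For such a symbol
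one defect is zero, and the other is an idempotent with finitely many non-zero rows.
The trace of this idempotent is a finite sum, and it is the $\tau$-dimension of the
cokernel by definition.

The ingredients have a long history. The finitely generated cokernel of a polynomial
symbol appears in the work of Bass, Heller and Swan~\cite{BHS}, in its twisted
version by Farrell and Hsiang~\cite{FH}, and in Atiyah's treatment of Bott
periodicity~\cite{Atiyah}. Counting the matrix entries that cross a cut is the
standard way to evaluate the trace of a commutator of Toeplitz operators
(see~\cite{Athmouni} for a recent scalar account). It also defines Kitaev's
flow~\cite{Kitaev}, studied for banded unitaries by Gross et al.~\cite{GNVW}. Banded
unitaries are not dense among unitary symbols, even for $B=\C$, whereas invertible
Laurent polynomials are always dense among invertible symbols. Our contribution is to
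combine these ideas into a proof of \eqref{eq:intro}; we have not found this proof in
the literature.

\subsection{Outline and main results}

Section~\ref{sec:prelim} lists the standard properties of the Fredholm index that we
use. No result of~\cite{Bourne} is assumed.

In Section~\ref{sec:winding} we prove \eqref{eq:intro} as Theorem~\ref{thm:main}. The
limits need only be invertible and the trace need not be faithful. The one
computation is Lemma~\ref{lem:poly}, which also gives the class $[F]$ itself in terms
of explicit idempotents. A constant in the definition of $\Wind$ in~\cite{Bourne}
needs adjusting, as we explain in Remark~\ref{rem:constant}.

Section~\ref{sec:generator} is independent of Section~\ref{sec:winding}. It treats the
other principal result of Bourne's paper~\cite[Theorem~4.21]{Bourne}, which compares
the index of a Hamiltonian with that of its time step. We show that one operator
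represents both classes.

\section{Background on Fredholm operators and $K$-theory}\label{sec:prelim}

An adjointable operator on a Hilbert $C^*$-module is Fredholm if it is invertible
modulo the compact operators of the module. Let $B$ be a unital $C^*$-algebra and
$E=\ell^2(\Z,B)$. A Fredholm operator $T\in\End_B(E)$ has an index
$[T]\in K_0(B)\cong KK(\C,B)$. If $T$ is unitary modulo compacts, this is the class of
the Kasparov module
$\bigl(\C,E\oplus E,\left(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right)\bigr)$.

\begin{Proposition}[{\cite[Chapter~4]{GVF}, \cite[Chapter~17]{WO}}]\label{prop:index}
\leavevmode
\begin{itemize}\itemsep=0pt
\item[$(i)$] The index is invariant under compact perturbations, is locally constant
in the operator norm, and satisfies $[T_1T_2]=[T_1]+[T_2]$.
\item[$(ii)$] If a Fredholm operator $T$ has closed range, then $\Ker(T)$ and
$\Ker(T^*)\cong E/TE$ are finitely generated projective modules and
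$[T]=[\Ker(T)]-[E/TE]$.
\end{itemize}
\end{Proposition}

A tracial state $\tau$ on $B$ defines a homomorphism $\tau_*\colon K_0(B)\to\R$ by
\begin{equation}\label{eq:dimension}
 \tau_*([gB^d])=\sum_j\tau(g_{jj}),\qquad g=g^2\in M_d(B).
\end{equation}
Here $g$ need not be self-adjoint, as every idempotent is similar to a projection.

The next statement is needed only in Section~\ref{sec:generator}.

\begin{Proposition}[{\cite[Section~2]{Wahl}, \cite[Proposition~2.14]{vdD}}]\label{prop:unbdd}
Let $X$ be a countably generated Hilbert $C^*$-module over a $\sigma$-unital
$C^*$-algebra $D$. A self-adjoint regular operator $H$ on $X$ is Fredholm if and only
if there is an $\varepsilon>0$ such that $\varphi(H)$ is compact for all
$\varphi\in C_c(-\varepsilon,\varepsilon)$. In that case, let $\chi$ be smooth, odd
and non-decreasing, with $\chi'(0)>0$, $\chi(x)\to1$ as $x\to\infty$ and
$\one-\chi(H)^2$ compact. Then the class $[H]$ of $(\C,X,\chi(H))$ does not depend on
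$\chi$. It lies in $KK(\C,D)$ if $X$ is graded and $H$ is odd, and in $KK^1(\C,D)$ in
the ungraded case.
\end{Proposition}

\section{The double-sided winding number formula}\label{sec:winding}

\subsection{Setting and notation}

Fix a unital $C^*$-algebra $B$, an automorphism $\alpha$ and a tracial state $\tau$
with $\tau\circ\alpha=\tau$. We write
\[
 A=B\rtimes_\alpha\Z,\qquad
 \calE=C(\Z\cup\{\pm\infty\},B)\rtimes_{\widetilde\alpha}\Z,\qquad
 \widetilde\alpha(f)(j)=\alpha(f(j-1)),
\]
and denote the implementing unitary in both crossed products by $S$. The algebra
$\calE$ acts on $E=\ell^2(\Z,B)$ by
\begin{equation}\label{eq:action}
 S^nf\,(e_j\otimes b)=e_{j+n}\otimes\alpha^{-j}(f(j))\,b .
\end{equation}
Evaluation at $-\infty$ and $+\infty$ gives $*$-homomorphisms $F\mapsto F_L$ and
$F\mapsto F_R$ from $\calE$ to $A$. We call $(F_L,F_R)$ the limits of $F$. The
constant functions embed $A$ in $\calE$, and $a\in A$ has limits $(a,a)$.

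Let $a^{(n)}\in S^nB$ be the $n$th Fourier component of $a\in A$. We call $a$ a
\emph{Laurent polynomial} if only finitely many components are non-zero, and a
\emph{polynomial} if also $a^{(n)}=0$ for $n<0$. The dual trace
$\Tr_\tau(a)=\tau(a^{(0)})$ is a tracial state on $A$. Write $x_{jk}\in B$ for the
matrix entries of $x\in\End_B(E)$. By \eqref{eq:action} we have
$a_{jj}=\alpha^{-j}(a^{(0)})$, so
\begin{equation}\label{eq:diagonal}
 \tau(a_{jj})=\Tr_\tau(a),\qquad a\in A,\quad j\in\Z .
\end{equation}

We take the derivation $\delta(S^nb)=nS^nb$ on its maximal domain in $A$. That is,
$a\in\Dom(\delta)$ if there is an element $\delta(a)\in A$ with components
$na^{(n)}$. The Fej\'er means
\[
 \sigma_m(a)=\sum_{|n|\le m}\Bigl(1-\frac{|n|}{m+1}\Bigr)a^{(n)}
\]
are contractive and converge in norm to $a$, and
$\delta(\sigma_m(a))=\sigma_m(\delta(a))$ for $a\in\Dom(\delta)$. If
$a\in\Dom(\delta)$ is invertible in $A$, its winding number is
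\begin{equation}\label{eq:wind}
 \Wind(a)=-\Tr_\tau\bigl(a^{-1}\delta(a)\bigr).
\end{equation}

\begin{Remark}\label{rem:constant}
For $B=\C$, this is the usual winding number in the variable $z=S^*$, which is the
convention of~\cite{Matsuzawa}. In~\cite{Bourne} the prefactor is $\frac1{2\pi\mathrm i}$
in place of $-1$. The derivation there must be read as $-2\pi\mathrm i\,\delta$, and
the two definitions then agree. This reading is forced. The operator that is the
identity on the sites $j<0$ and the shift on the sites $j\ge0$ has limits $(\one,S)$
and index $-1$, so \eqref{eq:intro} requires $\Wind(S)=-1$.
\end{Remark}

\subsection{Proof of the formula}

Let $P\in\calE$ be the projection onto the sites $j\ge0$ and let $P^\perp=\one-P$. For
$a\in A$ we define
\[
 T_a=P^\perp+aP\in\calE,
\]
which has limits $(\one,a)$. We first cut the line, as in~\cite{Matsuzawa}.

\begin{Lemma}\label{lem:cut}
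If $F\in\calE$ has invertible limits, then $F$ is Fredholm and
$[F]=[T_{F_R}]-[T_{F_L}]$. Furthermore, $[T_{ab}]=[T_a]+[T_b]$ for invertible
$a,b\in A$.
\end{Lemma}

\begin{proof}
For every $F\in\calE$, the operator $F-F_LP^\perp-F_RP$ is compact. Indeed, for
$F=S^nf$ it is $S^n$ times a diagonal operator whose entries tend to zero, and the
general case follows by linearity and continuity. So elements of $\calE$ with the same
limits agree modulo compacts. If the limits of $F$ are invertible, it follows that
$F_L^{-1}P^\perp+F_R^{-1}P$ inverts $F$ modulo compacts.

Now $T_{ab}$ and $T_aT_b$ both have limits $(\one,ab)$, while $FT_{F_L}$ and
$T_{F_R}F_L$ both have limits $(F_L,F_RF_L)$. The invertible operator $F_L$ has index
zero, so both identities follow from Proposition~\ref{prop:index}.
\end{proof}

For $n\ge0$, let $Q_n$ be the projection onto the $n$ sites $0,\dots,n-1$. We identify
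$Q_nE$ with $B^n$.

\begin{Lemma}\label{lem:poly}
Let $a=\sum_{n=0}^da^{(n)}$ be a polynomial that is invertible in $A$. Then
\[
 g=\sum_{n=1}^dQ_n\,a^{(n)}a^{-1}\,Q_d\in M_d(B)
\]
is an idempotent, $[T_a]=-[gB^d]$, and $\tau_*([T_a])=\Wind(a)$.
\end{Lemma}

\begin{proof}
The operator $a^{(n)}$ moves each site $n$ steps to the right, so
$a^{(n)}P=(P-Q_n)a^{(n)}$. In particular $aP=PaP$, and hence $G=P^\perp+Pa^{-1}P$
satisfies $GT_a=\one$. Therefore $T_a$ is injective with closed range, and $E/T_aE$ is
isomorphic to the range of the idempotent
\[
 q=\one-T_aG=(Pa-aP)a^{-1}P=\sum_{n=1}^dQ_n\,a^{(n)}a^{-1}P .
\]
Since $Q_dq=q$, the matrix $g=qQ_d$ satisfies $g^2=g$ and $gq=q$. Thus $gB^d=qE$, and
$[T_a]=-[gB^d]$ by Proposition~\ref{prop:index}$(ii)$. Finally, \eqref{eq:dimension}
and \eqref{eq:diagonal} give
\[
 \tau_*([gB^d])=\sum_{n=1}^d\sum_{j=0}^{n-1}\tau\bigl((a^{(n)}a^{-1})_{jj}\bigr)
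 =\sum_{n=1}^dn\Tr_\tau\bigl(a^{(n)}a^{-1}\bigr)
 =\Tr_\tau\bigl(\delta(a)a^{-1}\bigr)=-\Wind(a). \qedhere
\]
\end{proof}

\begin{Theorem}[{cf.~\cite[Theorem~5.5]{Bourne}}]\label{thm:main}
Let $F\in\calE$ have limits $F_L$ and $F_R$ that are invertible in $A$ and belong to
$\Dom(\delta)$. Then $F$ is Fredholm on $\ell^2(\Z,B)$ and its class
$[F]\in KK(\C,B)$ satisfies
\[
 \tau_*([F])=\Wind(F_R)-\Wind(F_L).
\]
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:cut}, it suffices to prove that
\begin{equation}\label{eq:half}
 \tau_*([T_a])=\Wind(a)
\end{equation}
for every invertible $a\in\Dom(\delta)$.

Suppose first that $a$ is a Laurent polynomial, and choose $N\ge0$ so that $S^Na$ is a
polynomial. By Lemma~\ref{lem:poly}, \eqref{eq:half} holds for $S^Na$ and for $S^N$.
We have $[T_{S^Na}]=[T_{S^N}]+[T_a]$ by Lemma~\ref{lem:cut}, and
$\Wind(S^Na)=\Wind(S^N)+\Wind(a)$ because $\delta(S^Na)=NS^Na+S^N\delta(a)$.
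Subtracting gives \eqref{eq:half} for $a$.

In general, the Laurent polynomials $p_m=\sigma_m(a)$ satisfy $p_m\to a$ and
$\delta(p_m)\to\delta(a)$ in norm. For large $m$, the element $p_m$ is invertible and
$[T_{p_m}]=[T_a]$. Hence $\tau_*([T_a])=\Wind(p_m)\to\Wind(a)$.
\end{proof}

\begin{Remarks}\leavevmode
\begin{itemize}\itemsep=2pt
\item[(1)] The index can be computed without any differentiability. For
$\bullet\in\{L,R\}$, let $F_\bullet$ be invertible and let $p_\bullet$ be a Laurent
polynomial with $\|F_\bullet-p_\bullet\|<\|F_\bullet^{-1}\|^{-1}$, such as a Fej\'er
mean of high order. The segment from $F_\bullet$ to $p_\bullet$ consists of invertible
elements, so $[T_{F_\bullet}]=[T_{p_\bullet}]$. Choose $N$ so that both
$S^Np_\bullet$ are polynomials, and let $g_\bullet$ be their idempotents from
Lemma~\ref{lem:poly}. Then
\[
 [F]=[g_L]-[g_R]\in K_0(B),\qquad \tau_*([F])=\Wind(p_R)-\Wind(p_L).
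\]
This makes explicit the extension described in~\cite[Remarks~5.6(2)]{Bourne}.

\item[(2)] The theorem also holds if the domain of $\Wind$ is enlarged to allow weak
derivatives. Suppose that $a$ is invertible and that $x\mapsto-\Tr_\tau(a\delta(x))$
extends from the Laurent polynomials to a bounded functional $\omega$ on $A$. If
$\delta(a)$ exists in $L^1(A,\Tr_\tau)$, this holds with
$\omega(x)=\Tr_\tau(\delta(a)x)$, so $\Wind(a)=-\omega(a^{-1})$ extends
\eqref{eq:wind}. With $p_m=\sigma_m(a)$ we have
$\Tr_\tau(\delta(p_m)x)=\omega(\sigma_m(x))$ for $x\in S^nB$, and hence for all
$x\in A$. Thus $\Wind(p_m)=-\omega(\sigma_m(p_m^{-1}))\to-\omega(a^{-1})$, which is
the only limit needed in the proof.

\item[(3)] Let $u\in M_2(\calE)$ be a unitary with $\gamma_0u\gamma_0=u^*$ for
$\gamma_0=\operatorname{diag}(\one,-\one)$. Then $\frac1{2\mathrm i}(u-u^*)$ is
off-diagonal. Its lower left entry $F$ has invertible limits whenever $\pm1$ lie
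outside the spectra of $u_L$ and $u_R$. If the entries of $u_L$ and $u_R$ belong to
$\Dom(\delta)$, Theorem~\ref{thm:main} applies to this $F$ directly. There is no need
to make its limits unitary first.
\end{itemize}
\end{Remarks}

\section{The Hamiltonian and its time step}\label{sec:generator}

Let $X$ and $D$ be as in Proposition~\ref{prop:unbdd}, and let $\|\cdot\|_{\calQ}$ be
the norm on $\End_D(X)$ modulo compacts. A unitary $u\in\End_D(X)$ is of
\emph{Fredholm type} if $\|\one-u\|_{\calQ}<2$. Its Cayley transform
$\calC(u)=\mathrm i(\one+u)(\one-u)^{-1}$ is taken on the submodule
$X'=\overline{(\one-u)X}$, with domain $(\one-u)X'$. It is self-adjoint and regular
there~\cite[Chapter~10]{Lance}.

Fix a continuous, odd, non-decreasing function $\eta\colon\R\to[-1,1]$ that vanishes
only at $0$ and tends to $1$ at $+\infty$.

\begin{Theorem}[{cf.~\cite[Theorem~4.21]{Bourne}}]\label{thm:generator}
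Let $H$ be a self-adjoint regular Fredholm operator on $X$ that anti-commutes with a
self-adjoint unitary $\gamma_0$. Then $U_H=-\mathrm e^{\mathrm i\pi\eta(H)}$ satisfies
$\gamma_0U_H\gamma_0=U_H^*$ and is of Fredholm type, $\calC(U_H)$ is Fredholm, and
\[
 [H]=[\calC(U_H)]\in KK(\C,D).
\]
In the absence of $\gamma_0$, the same equality holds in $KK^1(\C,D)$.
\end{Theorem}

\begin{proof}
The relation $\gamma_0U_H\gamma_0=U_H^*$ holds because $\eta$ is odd. Put
$\theta=\frac\pi2\eta$, $s=\sin\theta(H)$, $c=\cos\theta(H)$ and
$v=\mathrm e^{\mathrm i\theta(H)}$. Then $\one-U_H=2vc$ and
$\one+U_H=-2\mathrm ivs$. So $X'=\overline{cX}$, which is invariant under $\gamma_0$
and under bounded continuous functions of $H$. On $X'$ we have $\calC(U_H)=sc^{-1}$,
whose bounded transform is $s|_{X'}$. Consequently
\begin{equation}\label{eq:tan}
 f(\calC(U_H))=(f\circ\tan\theta)(H)|_{X'},\qquad f\in C([-\infty,\infty]).
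\end{equation}

Take $\varepsilon$ as in Proposition~\ref{prop:unbdd}, small enough that
$\eta(\varepsilon)<1$. Since $0\le\cos\theta\le\cos\theta(\varepsilon)$ outside
$(-\varepsilon,\varepsilon)$, we have
$\|\one-U_H\|_{\calQ}\le2\cos\theta(\varepsilon)<2$. Let $J\subset\End_D(X)$ be the
closed span of the rank-one operators $\Theta_{x,y}$ with $x,y\in X'$. For
$\varphi\in C_c(-\varepsilon,\varepsilon)$, the operator $k=(\varphi/\cos^2\theta)(H)$
is compact, so $\varphi(H)=ckc\in J$. Put
$r=\min\{\varepsilon,\tan\theta(\varepsilon)\}$. If $f\in C_c(-r,r)$, then
$f\circ\tan\theta\in C_c(-\varepsilon,\varepsilon)$, so $f(\calC(U_H))$ is compact on
$X'$ by \eqref{eq:tan}. Thus $\calC(U_H)$ is Fredholm.

Choose $\chi$ as in Proposition~\ref{prop:unbdd} with $\chi=1$ on $[r/2,\infty)$, so
that it serves for both $H$ and $\calC(U_H)$. Let $\psi=\chi\circ\tan\theta$. Both
$\psi-\chi$ and $1-\psi^2$ belong to $C_c(-\varepsilon,\varepsilon)$. Hence $[H]$ is
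represented by $(\C,X,\psi(H))$, and by \eqref{eq:tan} the class $[\calC(U_H)]$ is
represented by $(\C,X',\psi(H)|_{X'})$. To join these, we use the standard homotopy
between a module and a submodule. Let $\psi(H)$ act pointwise on the countably
generated Hilbert $C([0,1],D)$-module
\[
 \widetilde X=\{\xi\in C([0,1],X):\xi(1)\in X'\}.
\]
Elements of $X'$ are constant sections of $\widetilde X$, so $\one-\psi(H)^2\in J$ acts
compactly on $\widetilde X$. We obtain a Kasparov module with the two required fibres
at $0$ and $1$. Omitting $\gamma_0$ throughout proves the ungraded statement.
\end{proof}

\end{document}
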